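\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\acal}{\mathcal A}
\newcommand{\dcal}{\mathcal D}
\newcommand{\ecal}{\mathcal E}
\newcommand{\ical}{\mathcal I}
\newcommand{\mcal}{\mathcal M}
\newcommand{\pcal}{\mathcal P}
\newcommand{\scal}{\mathcal S}
\newcommand{\tcal}{\mathcal T}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Kuznecov-Weyl sums with arbitrary windows]{Kuznecov-Weyl sums on totally geodesic submanifolds: arbitrary windows and optimal remainders}
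\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^d$ be a totally geodesic submanifold of a closed Riemannian manifold $M^n$. Zelditch found the asymptotics of the sums $\sum_{\lambda_j\le\lambda}\sum_k\psi(\lambda_j-\mu_k)|\int_H\varphi_j\overline{e_k}|^2$ when $\hat\psi$ is supported inside the injectivity radius. We remove this hypothesis. The leading term is $\lambda^{(n+d)/2}\int\psi\,dm$, for a positive measure $m$ given explicitly by the normal Jacobi fields. The relative error is $O(\lambda^{-1})$ for all $\hat\psi\in C_0^\infty$ and for Gaussians, and $O((\log\lambda)^{-\infty})$ for all Schwartz $\psi$. Both rates are optimal. The asymptotics hold for the sharp window $|\lambda_j-\mu_k|\le\eps$ for all but countably many $\eps$, and can fail at the remaining values. We also prove a two term formula with no dynamical hypothesis, and deduce that jumps of maximal size require a set of stable closed geodesics of positive measure.
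\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $n$, and $H\subset M$ is a closed embedded totally geodesic submanifold of dimension $d$, with $1\le d\le n-1$. Put
\[
r=n-d,\qquad \nu=\frac{n+d}2,\qquad P=\sqrt{-\Delta_M},\qquad P_H=\sqrt{-\Delta_H}.
\]
Fix orthonormal eigenbases, $P\varphi_j=\lambda_j\varphi_j$ and $P_He_k=\mu_ke_k$, and let $\gamma_H$ denote restriction to $H$. We study the Fourier coefficients of $\gamma_H\varphi_j$ at the edge $\mu_k\simeq\lambda_j$ through the Kuznecov-Weyl sums
\begin{equation}\label{N}
N_\psi(\lambda)=\sum_{\lambda_j\le\lambda}\sum_k\psi(\lambda_j-\mu_k)\,|c_{jk}|^2,\qquad c_{jk}=\int_H\varphi_j\overline{e_k}\,dV_H .
\end{equation}
When $\psi$ is the indicator of an interval $I$ we write $N_I$. Our convention is $\psi(\tau)=\int\hat\psi(s)e^{is\tau}ds$, and we call $\psi$ \emph{band-limited} if $\hat\psi\in C_0^\infty(\R)$.

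The main theorem of Zelditch \cite[Theorem 1.1]{Z} gives $N_\psi(\lambda)=a\lambda^\nu+O(\lambda^{\nu-1})$ when $\hat\psi$ is even, non-negative and supported in $|s|<\operatorname{inj}(M)$. Such windows do not resolve the differences $\lambda_j-\mu_k$ below a fixed scale. Three cases are discussed in \cite{Z} but lie outside that theorem: $\supp\hat\psi$ reaches conjugate points, $\psi$ has compact support, or $\psi$ is an indicator function. This article treats all three, with no hypothesis on the geodesic flows.

To state the result we describe the leading coefficient. Let $G^s$ be the geodesic flow on $S^*H\simeq SH$, and let $dz$ be the Liouville measure, of mass $\operatorname{vol}(H)\,|S^{d-1}|$. For $z=(x,\xi)$, the curvature operator $K(z)=R(\cdot,\xi)\xi$ preserves $N_xH$. In a parallel orthonormal normal frame, let $Y_0,Y_1$ be the $r\times r$ solutions of
\begin{equation}\label{jacobi}
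Y''+K(G^sz)Y=0,\qquad Y_0(0)=Y_1'(0)=\mathrm{Id},\quad Y_0'(0)=Y_1(0)=0 .
\end{equation}
Define a distribution in $s$ by
\begin{equation}\label{kappa}
\kappa_z(s)=(2\pi)^{-r/2}\lim_{\eps\downarrow0}\ \det\big(\eps Y_0(s)-iY_1(s)\big)^{-1/2},
\end{equation}
where the square root is continuous in $s$ and positive at $s=0$. We show in Section \ref{GEO} that the limit exists, and that
\begin{equation}\label{m}
\int e^{is\tau}\,dm(\tau)=\frac1{\nu(2\pi)^d}\int_{S^*H}\kappa_z(s)\,dz
\end{equation}
defines a positive temperate measure $m$ on $\R$. Put
\[
m(\psi)=\int\psi\,dm,\qquad R_\psi(\lambda)=N_\psi(\lambda)-m(\psi)\lambda^\nu .
\]

\begin{theorem}\label{main}
There are constants $C,N$, depending only on $(M,g,H)$, such that for all $\psi\in\scal(\R)$ and $\lambda\ge2$,
\begin{equation}\label{mainest}
|R_\psi(\lambda)|\le C\lambda^\nu\sum_{l\le N}\int_\R\min\Big(1,\frac{e^{N|s|}}\lambda\Big)\,|\hat\psi^{(l)}(s)|\,ds .
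\end{equation}
\end{theorem}

Let $\acal$ be the Fr\'echet space of those $\psi$ for which all the norms
\[
\|\psi\|_N=\sum_{l\le N}\int e^{N|s|}|\hat\psi^{(l)}(s)|\,ds
\]
are finite. It contains the Gaussians, and the band-limited functions form a dense subspace.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item[(i)] If $\psi\in\acal$, then $R_\psi(\lambda)=O(\lambda^{\nu-1})$.
\item[(ii)] If $\psi\in\scal(\R)$, then $R_\psi(\lambda)=O(\lambda^\nu(\log\lambda)^{-A})$ for every $A$.
\item[(iii)] For every $A$, uniformly over intervals $I$ with endpoints $\tau_1,\tau_2$ in a bounded set,
\[
|R_I(\lambda)|\le C_A\lambda^\nu\sum_{i=1,2}\int\big(1+|\tau-\tau_i|\log\lambda\big)^{-A}dm(\tau)+C\lambda^{\nu-1/2}.
\]
\end{enumerate}
In particular $\lambda^{-\nu}N_{[-\eps,\eps]}(\lambda)\to m([-\eps,\eps])$ whenever $m(\{\pm\eps\})=0$, hence for all but countably many $\eps$. If $m$ has a bounded density near $\pm\eps$, the error is $O(1/\log\lambda)$.
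\end{corollary}

If $K\le0$ there are no exceptional $\eps$ (Lemma \ref{atoms}). One might hope that there never are any, and that (i) holds for all Schwartz functions. Both statements are false.

\begin{theorem}\label{sharp}
Each of the following occurs for a closed geodesic $H$ of some smooth metric on $\T^2$.
\begin{enumerate}
\item[(a)] The measure $m$ has a continuous density, and $\sup_{I\subset[-1,1]}|R_I(\lambda)|\ge c\lambda^{3/2}/\log\lambda$ for large $\lambda$. Moreover, given any positive function $\eta(\lambda)=O((\log\lambda)^{-\infty})$, there is $\psi\in C_0^\infty(\R)$ with $R_\psi(\lambda)\ne O(\eta(\lambda)\lambda^{3/2})$.
\item[(b)] The ratio $\lambda^{-3/2}N_{[-1/2,1/2]}(\lambda)$ has lower limit $0$ and upper limit $4/(3\sqrt\pi)$.
\end{enumerate}
\end{theorem}

\subsection{Two term asymptotics and jumps}

Let $\pcal_z(s)$ be the symplectic map that carries the Cauchy data of normal Jacobi fields from time $0$ to time $s$. Let $\Pi\subset S^*H$ be the set of periodic points. For $z\in\Pi$, let $T_z$ be the least period, and let $\sigma_z$ count the conjugate points in $H$ at times in $(0,T_z]$, with multiplicity. We call $z$ \emph{stable} if the powers of the normal Poincar\'e map $\pcal_z(T_z)$ are bounded.

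The average of $\kappa$ over the orbit of $z\in\Pi$ equals $\int e^{is\tau}dm_z(\tau)$ for a positive measure $m_z$ (Section \ref{GEO}). With $\{\cdot\}$ denoting the fractional part, define the bounded function
\begin{equation}\label{Q}
Q_\psi(\lambda)=(2\pi)^{1-d}\int_\Pi\int_\R\frac1{T_z}\Big(\frac12-\Big\{\frac{T_z(\lambda-\tau)}{2\pi}-\frac{\sigma_z}4\Big\}\Big)\psi(\tau)\,dm_z(\tau)\,dz .
\end{equation}
We measure jumps and clusters by
\[
\mathcal J(\psi)=\lim_{\eps\downarrow0}\ \limsup_{\lambda\to\infty}\ \lambda^{1-\nu}\big(N_\psi(\lambda+\eps)-N_\psi(\lambda-\eps)\big).
\]

\begin{theorem}\label{two}
Let $0\le\psi\in\acal$. There are constants $m_1(\psi)$ and $C$ such that for every $\eps\in(0,1)$, as $\lambda\to\infty$,
\begin{equation}\label{twoest}
Q_\psi(\lambda-\eps)-C\eps-o(1)\le\lambda^{1-\nu}R_\psi(\lambda)-m_1(\psi)\le Q_\psi(\lambda+\eps)+C\eps+o(1).
\end{equation}
\begin{enumerate}
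\item[(i)] If the stable periodic points have measure zero, then $Q_\psi$ is uniformly continuous, $\mathcal J(\psi)=0$, and
\[
N_\psi(\lambda)=m(\psi)\lambda^\nu+\big(m_1(\psi)+Q_\psi(\lambda)\big)\lambda^{\nu-1}+o(\lambda^{\nu-1}).
\]
If $\Pi$ has measure zero, then $Q_\psi=0$.
\item[(ii)] If $G^s$ is periodic, then $\mathcal J(\psi)>0$ if and only if $\psi\,dm$ has an atom. If $H$ is a closed geodesic and $\psi>0$, this happens if and only if $H$ is stable.
\end{enumerate}
\end{theorem}

A two term formula of this general shape, and its connection with Gaussian beams, were announced in \cite{Z} for a sequel. To our knowledge the sequel has not appeared.

\subsection{Comparison to the short time theorem}

Let $\Theta_M,\Theta_H$ be the volume densities in normal coordinates, evaluated at $(x,\exp_xs\xi)$. For $|s|<\operatorname{inj}(M)$, formula \eqref{kappa} reduces to
\begin{equation}\label{short}
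\kappa_z(s)=(2\pi)^{-r/2}e^{i\pi r/4}\,(s+i0)^{-r/2}\,\Theta_M^{-1/2}\Theta_H^{1/2}.
\end{equation}
Our results differ from the statement of \cite[Theorem 1.1]{Z} in two respects. First, the exponent of $\Theta_H$ is printed there as $-1/2$. The exponent $+1/2$ is the one that yields the formula $(\sin(s+i0))^{-r/2}$ given in \cite{Z} for spheres. Second, the aperiodic case is stated there without a term of order $\lambda^{\nu-1}$. That term is needed: $m_1(\psi)\neq0$ already on flat tori (Section \ref{FLAT}).

\subsection{Outline of the proof and a further result}

We sum first over $j$, with $k$ fixed:
\[
S_k(\psi)=\sum_j\psi(\lambda_j-\mu_k)|c_{jk}|^2=\la\gamma_H\,\psi(P-\mu_k)\,\gamma_H^*e_k,e_k\ra .
\]
This sum has a complete expansion with no averaging in $k$. Let $\Op$ be a quantization of functions on $S^*H$ by classical pseudo-differential operators of order zero.

\begin{theorem}\label{indiv}
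There are continuous linear maps $a_i:\acal\to C^\infty(S^*H)$, $i\ge0$, with $a_0(\psi)(z)=\int\hat\psi(s)\kappa_z(s)\,ds$ for band-limited $\psi$, having the following property. For every $J$ there are $C,N$ such that, for all $\psi\in\acal$ and $\mu_k\ge1$,
\[
\Big|S_k(\psi)-\sum_{i<J}\mu_k^{r/2-i}\la\Op(a_i(\psi))e_k,e_k\ra\Big|\le C\mu_k^{r/2-J}\|\psi\|_N .
\]
\end{theorem}

On the scale $\mu_k^{-1/2}$ around $H$, the operator $P-\mu_k$ is approximated by a harmonic oscillator in the normal variables, driven by the geodesic flow of $H$. Its propagator is defined for all times and is unaffected by conjugate points, and we use it in place of a wave parametrix on $M$. The approximation applies to regular normal profiles, whereas $\gamma_H^*e_k$ has the profile of a delta function. We bridge this gap by trading regularity of the profile for powers of $\tau$ in the window. Theorems \ref{main} and \ref{two} then follow from trace asymptotics on $H$ alone.

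\subsection{Background and related results}

The sums with $c\lambda_j-\mu_k$ in place of $\lambda_j-\mu_k$, $0<c<1$, were studied by Wyman, Xi and Zelditch \cite{WXZ}. Inequalities of the form \eqref{twoest} originate with Safarov \cite{Sa,SV}, and Wyman and Xi \cite{WX} proved one for period integrals.

Our ansatz is a form of the Hermite operators of Boutet de Monvel \cite{B}. For $d=1$ it is that of Gaussian beams \cite{R}. Exponential control of the errors in time is familiar from the propagation of coherent states \cite{CR}. Paul and Uribe \cite{PU1,PU2} found the limiting spectral measures of a single coherent state with Schwartz profile, and Lemma \ref{atoms} is analogous to their results. Eswarathasan and Silberman \cite{ES} built logarithmic quasimodes from eigenfunctions of totally geodesic submanifolds of hyperbolic manifolds. The logarithm in Theorem \ref{sharp}(a) comes from the concentration at an unstable equilibrium studied by Colin de Verdi\`ere and Parisse \cite{CP}.

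\section{Geodesic geometry and the normal oscillator}\label{GEO}

\subsection{The propagator}

Let $\mathcal N=\{(z,w):z=(x,\xi)\in S^*H,\ w\in N_xH\}$. Let $\ecal$ be the space of smooth functions on $\mathcal N$ that are Schwartz in $w$, together with all their derivatives. Let $X$ be the horizontal lift of the generator of $G^s$ for the normal connection, and put
\begin{equation}\label{L}
L=-\tfrac12\Delta_w+D_0,\qquad D_0=-iX+\tfrac12\la K(z)w,w\ra .
\end{equation}
Let $\mcal_z(s)$ be the unitary propagator, from $L^2$ of the fibre over $z$ to $L^2$ of the fibre over $G^sz$, of the equation
\[
i\partial_sv=\tfrac12\big(-\Delta_w+\la K(G^sz)w,w\ra\big)v,
\]
written in a parallel frame. It is a metaplectic operator quantizing $\pcal_z(s)$, and it acts on Schwartz functions smoothly in $(z,s)$; see \cite[Chapter 4]{F}. Thus
\[
(V(s)b)(z)=\mcal_z(s)^{-1}b(G^sz)
\]
is a group on $\ecal$, unitary on $L^2(\mathcal N)$, with generator $iL$.

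Consider the $C^\infty(S^*H)$-module spanned by the horizontal vector fields and by the fibrewise operators that are polynomials of degree at most $2$ in $(w,\partial_w)$. It has finitely many generators $Z_i$, is closed under commutators, and contains $L$. The norms
\[
|b|_N^2=\sum_{l\le N}\ \sum_{i_1,\dots,i_l}\|Z_{i_1}\cdots Z_{i_l}b\|_{L^2}^2
\]
define the topology of $\ecal$. Let $\ecal_N$ be the completion and $\ecal_{-N}$ its dual. The commutator of $L$ with a word of length $l$ in the $Z_i$ is a combination of words of length at most $l$. Gronwall's inequality and duality therefore give
\begin{equation}\label{growth}
|V(s)b|_N\le e^{C_N|s|}\,|b|_N,\qquad N\in\Z .
\end{equation}
Hence, for $\psi\in\acal$, the operator $\psi(L)=\int\hat\psi(s)V(s)\,ds$ is bounded on every $\ecal_N$, and $\psi(L)L=(\tau\psi)(L)$.

Let $\dcal$ be the algebra of operators on $\mathcal N$ that are locally finite sums of terms $c(z)\partial_z^\alpha w^\beta\partial_w^\gamma$. Let $\dcal_b$ be the subalgebra in which $|\gamma|\le|\beta|$ in every term. Note that $D_0\in\dcal_b$. Let $\ical^p$ be the space of distributions on $\mathcal N$ whose Fourier transform in $w$ is a symbol of order $p$, smooth in $z$. We use the following immediate facts.
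\begin{itemize}
\item $\delta_0=\delta(w)$ lies in $\ical^0$, and $\ical^p\subset\ecal_N$ if $p<-2N-r/2$.
\item $\dcal_b$ preserves $\ical^p$.
\item $(1-\frac12\Delta_w)^{-1}$ maps $\ical^p$ to $\ical^{p-2}$.
\end{itemize}

\begin{lemma}\label{smooth}
The map $\psi\mapsto\psi(L)\delta_0$ is continuous from $\acal$ to $\ecal$. The limit \eqref{kappa} exists, and $(\psi(L)\delta_0)(z,0)=\int\hat\psi(s)\kappa_z(s)\,ds$ for band-limited $\psi$.
\end{lemma}

\begin{proof}
For $b\in\ical^p$ put $b'=(1-\frac12\Delta_w)^{-1}b$. Then $b=(1+L)b'-D_0b'$, so
\[
\psi(L)b=\big((1+\tau)\psi\big)(L)\,b'-\psi(L)D_0b',\qquad b',\,D_0b'\in\ical^{p-2}.
\]
Iterating from $b=\delta_0$, we write $\psi(L)\delta_0$ as a finite sum of terms $(\tau^l\psi)(L)b_l$, with $b_l$ in any prescribed $\ecal_N$. This proves the first claim.

Let $Y=\eps Y_0+iY_1$. The Wronskian $Y^*Y'-(Y')^*Y$ equals $2i\eps\,\mathrm{Id}$, so $Y(s)$ is invertible. For $g_\eps=(2\pi\eps)^{-r/2}e^{-|w|^2/2\eps}$, substitution in the Schr\"odinger equation shows that
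\[
\mcal_z(s)g_\eps=(2\pi)^{-r/2}(\det Y)^{-1/2}\exp\big(\tfrac i2\,Y'Y^{-1}w\cdot w\big).
\]
Therefore
\[
\la(\psi(L)\delta_0)(z),g_\eps\ra=\int\hat\psi(s)\,\overline{(\mcal_z(s)g_\eps)(0)}\,ds=(2\pi)^{-r/2}\int\hat\psi(s)\det(\eps Y_0-iY_1)^{-1/2}ds .
\]
As $\eps\downarrow0$, the left side tends to $(\psi(L)\delta_0)(z,0)$.
\end{proof}

To check \eqref{short}, note that $\det Y_1=s^r\Theta_M/\Theta_H$, which has no zero for $0<|s|<\operatorname{inj}(M)$. Near $s=0$ we have $Y_0^{-1}Y_1=sB(s)$ with $B$ smooth and positive definite. Write $\det(\eps-isB)^{-1/2}$ as a Gaussian integral and change variables by $B^{1/2}$. The limit is $(\det B)^{-1/2}e^{i\pi r/4}(s+i0)^{-r/2}$, as required.

\subsection{The limit measures}

\begin{lemma}\label{atoms}
Let $\omega$ be a finite, positive, $G^s$-invariant measure on $S^*H$. There is a positive temperate measure $m_\omega$ such that
\begin{equation}\label{momega}
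\int\psi\,dm_\omega=\int(\psi(L)\delta_0)(z,0)\,d\omega(z),\qquad\psi\in\acal .
\end{equation}
\begin{enumerate}
\item[(i)] If $\|\pcal_z(s)\|\to\infty$ as $s\to+\infty$ for $\omega$-almost every $z$, then $m_\omega$ has no atoms.
\item[(ii)] Let $\omega$ be the invariant probability measure on the orbit of $z\in\Pi$, and put $m_z=m_\omega$. Then $m_z\neq0$. It is purely atomic if $z$ is stable, and has no atoms otherwise.
\end{enumerate}
\end{lemma}

The choice $d\omega=\nu^{-1}(2\pi)^{-d}dz$ gives the measure $m$ of \eqref{m}. If $K\le0$, then $\|Y_1(s)\|\ge s$ by Rauch's theorem, so (i) applies.

\begin{proof}
The group $V(s)$ preserves $\la b,b'\ra_\omega=\int\la b(z),b'(z)\ra\,d\omega$. Let $f$ be band-limited and put $v=f(L)\delta_0\in\ecal$. For $\psi=e^{is\tau}|f|^2$, the right side of \eqref{momega} is
\[
\la\bar f(L)V(s)v,\delta_0\ra_\omega=\la V(s)v,v\ra_\omega .
\]
This is non-negative at $s=0$, so $\int\kappa_z\,d\omega$ is a distribution of positive type. The Bochner-Schwartz theorem gives $m_\omega$, and
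\begin{equation}\label{corr}
\int e^{is\tau}|f|^2\,dm_\omega=\int\la v(G^sz),\mcal_z(s)v(z)\ra\,d\omega(z).
\end{equation}

(i) Suppose that $\mcal$ quantizes $\pcal$, and let $W_1,W_2$ be the Wigner functions of $v_1,v_2\in\scal(\R^r)$. By Moyal's identity,
\[
|\la\mcal v_1,v_2\ra|^2=(2\pi)^r\int W_1(\pcal^{-1}\zeta)W_2(\zeta)\,d\zeta .
\]
Since $\|\pcal^{-1}\|=\|\pcal\|$, there is a unit vector $\theta$ with $|\pcal^{-1}\zeta|\ge\|\pcal\|\,|\zeta\cdot\theta|$ for all $\zeta$. So the integral is $O(\|\pcal\|^{-1})$, uniformly on bounded subsets of $\scal$. By dominated convergence, \eqref{corr} tends to zero. Thus $|f|^2m_\omega$ has no atoms, for every $f$.

(ii) We have $m_z\ne0$ by \eqref{short}. If $z$ is not stable, the Jordan form shows that $\|\pcal_z(T_z)^l\|\to\infty$, and (i) applies.

If $z$ is stable, $\pcal_z(T_z)$ lies in a compact subgroup of the symplectic group, so it is symplectically conjugate to a direct sum of plane rotations. Hence $\mcal_z(T_z)$ is unitarily equivalent to an operator that is diagonal in the Hermite basis. The operators $\mcal_{G^tz}(T_z)$ are unitarily equivalent to it for all $t$. Taking $s\in T_z\Z$ in \eqref{corr}, we see that the image of $|f|^2m_z$ under $\tau\mapsto e^{-iT_z\tau}$ is an average of spectral measures of these operators. It is therefore carried by a fixed countable set.
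\end{proof}

\section{Proof of Theorem \ref{indiv}}

Write $e=e_k$, $\mu=\mu_k\ge1$ and $h=\mu^{-1/2}$. All constants are independent of $k$. Sobolev norms on $M$ are written $\|v\|_{(q)}=\|(1+P)^qv\|_{L^2}$.

\subsection{The ansatz}

Define $\Op$ by left quantization in the charts of a finite atlas, with a partition of unity, so that $\Op(1)-\mathrm{Id}$ is smoothing. For $b\in\ecal$ or $b\in\ical^p$ we use the same formula, treating $w\in N_xH$ as a parameter attached to the output point $x$. Then $\Op(b)$ sends functions on $H$ to functions, or distributions, on $NH$. In a local frame it is a pseudo-differential operator on $H$ with a vector valued symbol.

Identify a neighbourhood of $H$ in $M$ with one of the zero section in $NH$ by $(x,u)\mapsto\exp_xu$. Let $\chi(|u|)$ be a cutoff to this neighbourhood, equal to $1$ near $u=0$. Put
\[
(\Phi b)(x,u)=\chi(|u|)\,(\Op(b)e)(x,u/h).
\]
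The $L^2$ boundedness of operators of order zero gives
\begin{equation}\label{crude}
\|\Phi b\|_{(q)}\le Ch^{-c_q}|b|_N,
\end{equation}
with $c_q,N$ depending only on $q$. It also gives, for some $N_0$,
\begin{equation}\label{ell}
|\ell(b)|\le C|b|_{N_0},\qquad\text{where }\ \ell(b):=\la\gamma_H\Phi b,e\ra=\la\Op(b|_{w=0})e,e\ra .
\end{equation}

For a formal series $\mathbf b=\sum h^jb_j$, we write $v\sim\Phi\mathbf b$ in a given norm if, for every $A$, the difference $v-\sum_{j<J}h^j\Phi b_j$ is $O(h^A)$ in that norm for all large $J$. We call a series of functions or operators \emph{even} if it is invariant under $(h,w)\mapsto(-h,-w)$.

\begin{lemma}\label{expand}
Let $\tcal=(P^2-\mu^2)/2\mu$. There is an even series
\[
\bT=-\tfrac12\Delta_w+\sum_{j\ge0}h^jD_j,\qquad D_j\in\dcal_b,
\]
independent of $k$ and with $D_0$ as in \eqref{L}, such that $\tcal\Phi b\sim\Phi\bT b$. For $b\in\ecal$ this holds in every Sobolev norm, with constants bounded by continuous seminorms of $b$. For $b\in\ical^0$ it holds in $\|\cdot\|_{(-n)}$.
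\end{lemma}

\begin{proof}
Let $\nabla$ denote horizontal derivatives on $NH$. The connection metric on $NH$ has Laplacian $\Delta^{\rm hor}+\Delta_u$. Since $H$ is totally geodesic, the Jacobi equation along normal geodesics shows that $g$ agrees with the connection metric up to $O(|u|^2)$. It also shows that the horizontal block of the dual metric is $|\xi|^2+\la R(u,\xi)\xi,u\ra+O(|u|^3)|\xi|^2$. In an orthonormal frame $(E_a)$ of $TH$ we thus have
\begin{equation}\label{fermi}
\begin{split}
\Delta_M={}&\Delta^{\rm hor}+\Delta_u+\sum_{a,a'}\la R(u,E_a)E_{a'},u\ra\nabla_a\nabla_{a'}\\
&+O(u^3)\nabla^2+O(u^2)\nabla\partial_u+O(u^2)\partial_u^2+O(u)\nabla+O(u)\partial_u .
\end{split}
\end{equation}
Expand the coefficients in Taylor series and substitute $u=hw$. This substitution commutes with $\nabla$.

By the symbol calculus on $H$, with successive subtraction of principal symbols,
\[
w^\beta\partial_w^\gamma\nabla^\alpha\Op(b)\sim\sum_{i\ge0}\Op(D^{(i)}b)\,P_H^{|\alpha|-i},
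\]
and likewise with a coefficient depending on $x$. The $D^{(i)}\in\dcal$ have parity $(-1)^{|\beta|-|\gamma|}$ in $w$. They lie in $\dcal_b$ when $|\gamma|\le|\beta|$, since the connection and changes of frame only produce terms $w_i\partial_{w_j}$. On $e$, the operator $P_H$ acts as $h^{-2}$. A term $u^\beta\partial_u^\gamma\nabla^\alpha$ of \eqref{fermi} therefore contributes to $\tcal$ an even series beginning with $h^{|\beta|-|\gamma|+2-2|\alpha|}$.

For all terms on the second line of \eqref{fermi}, this exponent is positive and $|\gamma|\le|\beta|$. The curvature term contributes $\frac12\la Kw,w\ra+O(h^2)$. The term $\Delta_u$ contributes exactly $-\frac12\Delta_w$, because $\Delta_w$ commutes with $\Op$. Finally,
\[
(-\Delta^{\rm hor}-\mu^2)\Op(b)e=\big(-\Delta^{\rm hor}\Op(b)+\Op(b)\Delta_H\big)e .
\]
The operator on the right has order one and principal symbol $-2i|\xi|Xb$. So it contributes $-iX+O(h^2)$, again an even series with coefficients in $\dcal_b$. This defines $\bT$.

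It remains to bound the errors. A pseudo-differential remainder of order $-J$, applied to $e$, is $O(\mu^{-J})$. A Taylor remainder of order $J\ge2$ is a sum of terms
\[
c(x,u)\,h^{J-|\gamma|}\big(w^\beta\partial_w^\gamma\nabla^\alpha\Op(b)e\big)(x,u/h),\qquad|\beta|=J,\quad|\alpha|+|\gamma|\le2,
\]
with $c$ smooth, and the expression in parentheses is $O(\mu^2)$. For $b\in\ecal$, these bounds hold in $L^2_x$ with values in any Sobolev space in $w$, and each further $x$-derivative costs a factor $\mu$. For $b\in\ical^0$, they hold in $L^2_x$ with values in the Sobolev space of order $-r$ in $w$. In either case the dilation $u=hw$ costs a power of $h$ that is independent of $J$. Terms in which $\chi$ is differentiated are $O(h^\infty)$, since $b$ is Schwartz for $|w|\ge1$.
\end{proof}

Define the even series
\begin{equation}\label{bL}
\bL=h^{-2}\big(\sqrt{1+2h^2\bT}-1\big)=\sum_{j\ge0}h^jL_j,\qquad\text{so that}\quad\bT=\bL+\tfrac12h^2\bL^2 .
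\end{equation}
Here $L_0=L$ and $L_j\in\dcal$. The operators $P-\mu$ and $\tcal$ satisfy the same two relations exactly.

\begin{lemma}\label{root}
For $b\in\ecal$ we have $(P-\mu)\Phi b\sim\Phi\bL b$ in every Sobolev norm, with constants bounded by continuous seminorms of $b$.
\end{lemma}

\begin{proof}
Iterating Lemma \ref{expand} gives $\tcal^l\Phi b\sim\Phi\bT^lb$. By \eqref{crude}, $\|\tcal^l\Phi b\|_{(q)}=O(h^{-c_q})$ for every $l$. The remainder after $J$ terms of the Taylor series of $\sqrt{1+x}$ is $O(|x|^J)$ on all of $[-1,\infty)$. Apply this to $x=2h^2\tcal\ge-1$ by the spectral theorem. The resulting error in $(P-\mu)\Phi b$ is $O(h^{2J-2}\|\tcal^J\Phi b\|_{(q)})=O(h^{2J-2-c_q})$.
\end{proof}

\subsection{Propagation}

For a temperate distribution $b$ on $\mathcal N$, define $e^{is\bL}b=\sum h^jb_j(s)$ by
\[
b_0(s)=V(s)b,\qquad b_j(s)=i\sum_{l=1}^j\int_0^sV(s-t)L_lb_{j-l}(t)\,dt .
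\]
This is the unique formal solution of $\partial_s\mathbf b=i\bL\mathbf b$ with $\mathbf b(0)=b$. By \eqref{growth}, each $b_j(s)$ grows at most exponentially in some $\ecal_{-N}$. Also, for all $j,N'$ there are $C,N$ with
\begin{equation}\label{bj}
|b_j(s)|_{N'}\le Ce^{N|s|}|b|_N .
\end{equation}
For $\psi\in\acal$ put
\[
\psi(\bL)b=\int\hat\psi(s)e^{is\bL}b\,ds=\sum_jh^jB_j(\psi,b),\qquad F(\psi,b)=\la\gamma_H\psi(P-\mu)\Phi b,e\ra .
\]
By uniqueness, $e^{is\bL}$ commutes with $\bL$. Integration by parts then gives $\psi(\bL)\bL=(\tau\psi)(\bL)$.

\begin{proposition}\label{key}
Let $J\ge1$, $N'\ge N_0$ and $b\in\ical^0$. There are $C,N$ such that, for all $\psi\in\acal$,
\begin{equation}\label{keyest}
\sum_{j<J}|B_j(\psi,b)|_{N'}+h^{-J}\Big|F(\psi,b)-\sum_{j<J}h^j\ell\big(B_j(\psi,b)\big)\Big|\le C\|\psi\|_N .
\end{equation}
\end{proposition}

\begin{proof}
Fix $J$ and $N'$.

\emph{Step 1: regular profiles.} Let $b\in\ecal$ and $v(s)=\sum_{j<J'}h^j\Phi b_j(s)$, with $J'\ge J$ large. By Lemma \ref{root}, \eqref{crude} and \eqref{bj},
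\[
\|(\partial_s-i(P-\mu))v(s)\|_{(n)}\le Ch^Je^{N|s|}|b|_N,\qquad v(0)=\Phi b .
\]
The group $e^{isP}$ preserves $\|\cdot\|_{(n)}$. By Duhamel's formula, $e^{is(P-\mu)}\Phi b-v(s)$ obeys the same bound with a larger $N$. Restrict to $H$, pair with $e$, and integrate against $\hat\psi$. The terms with $J\le j<J'$ are $O(h^J\|\psi\|_N|b|_N)$, by \eqref{ell} and \eqref{bj}. This proves \eqref{keyest} with right side $C\|\psi\|_N|b|_N$. By density the estimate extends to $\ecal_N$. So \eqref{keyest} holds for all $b\in\ical^p$ when $p$ is sufficiently negative.

\emph{Step 2: from $\ical^{p-2}$ to $\ical^p$, for $p\le0$.} Let $b\in\ical^p$ and $b'=(1-\frac12\Delta_w)^{-1}b$. Then $b'$ and all the $D_jb'$ lie in $\ical^{p-2}$, and
\begin{equation}\label{trade}
b=(1+\bT)b'-\sum_jh^jD_jb' .
\end{equation}
Put $\psi^\sharp=(1+\tau+\frac12h^2\tau^2)\psi$. By \eqref{bL}, we have the identity of formal series
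\begin{equation}\label{formal}
\psi(\bL)b=\psi^\sharp(\bL)b'-\sum_jh^j\psi(\bL)D_jb' .
\end{equation}
On the other hand, \eqref{trade} and Lemma \ref{expand} show that for any $A$ and all large $J'$,
\[
\Phi b=(1+\tcal)\Phi b'-\sum_{j<J'}h^j\Phi D_jb'+O(h^A)\qquad\text{in }\|\cdot\|_{(-n)} .
\]
We have $\psi(P-\mu)(1+\tcal)=\psi^\sharp(P-\mu)$, and
\[
\|\psi(P-\mu)v\|_{(n)}\le C\mu^{2n}\|\psi\|_{2n}\|v\|_{(-n)} .
\]
Taking $A=J+4n$, we obtain
\begin{equation}\label{actual}
F(\psi,b)=F(\psi^\sharp,b')-\sum_{j<J'}h^jF(\psi,D_jb')+O(h^J\|\psi\|_{2n}).
\end{equation}
Apply \eqref{keyest} to the finitely many profiles $b'$ and $D_jb'$, $j<J'$, and compare \eqref{actual} with \eqref{formal}. This gives \eqref{keyest} for $b$. After finitely many steps we reach $p=0$.
\end{proof}

\subsection{Completion of the proof}

Since $dV_M=dV_H\,du$ at $u=0$, we have $\gamma_H^*e=h^{-r}\Phi\delta_0+O(h^\infty)$ in $\|\cdot\|_{(-n)}$. Hence
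\[
S_k(\psi)=\mu^{r/2}F(\psi,\delta_0)+O(h^\infty\|\psi\|_{2n}).
\]
By Proposition \ref{key}, each $B_j(\cdot,\delta_0)$ maps $\acal$ continuously to $\ecal$. The series $\psi(\bL)\delta_0$ is even, so for odd $j$ the function $B_j(\psi,\delta_0)$ is odd in $w$ and vanishes at $w=0$. Theorem \ref{indiv} now follows from \eqref{keyest}, with
\[
a_i(\psi)=B_{2i}(\psi,\delta_0)|_{w=0}.
\]
Lemma \ref{smooth} identifies $a_0$. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We use the local Weyl law with sharp remainder \cite[Section 29.1]{Ho}:
\begin{equation}\label{weyl}
\sum_{\mu_k\le\lambda}\la\Op(a)e_k,e_k\ra=\frac{\lambda^d}{d(2\pi)^d}\int_{S^*H}a\,dz+O\big(\|a\|_{C^N}\lambda^{d-1}\big),\qquad\lambda\ge1 .
\end{equation}
The dependence on a single norm $\|a\|_{C^N}$ follows from the uniform boundedness principle. In particular, $[\lambda,\lambda+1]$ contains $O(\lambda^{d-1})$ of the $\mu_k$. We write $\la\tau\ra=1+|\tau|$.

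\begin{proof}[Proof of Theorem \ref{main}]
Choose a band-limited $\rho\ge\mathbf 1_{[0,1]}$. Since $\|\rho(\cdot-y)\|_N\le C\la y\ra^N$, Theorem \ref{indiv} gives
\[
S_k(\mathbf 1_{[y,y+1]})\le C\la y\ra^N\la\mu_k\ra^{r/2}.
\]
For the finitely many $\mu_k<1$ this follows from Sobolev embedding on $M$. Summing over $y\in\Z$, we find that for every $A$ there is $N$ with
\begin{equation}\label{apriori}
S_k\big(\la\tau\ra^A|\psi|\big)\le C\la\mu_k\ra^{r/2}\sup_\tau\la\tau\ra^N|\psi(\tau)| .
\end{equation}

If exactly one of $\lambda_j,\mu_k$ is at most $\lambda$, then $|\lambda_j-\mu_k|\ge|\lambda-\mu_k|$. So \eqref{apriori}, with $A=\nu+2$, gives
\begin{equation}\label{swap}
\Big|N_\psi(\lambda)-\sum_{\mu_k\le\lambda}S_k(\psi)\Big|\le\sum_k\frac{S_k(\la\tau\ra^A|\psi|)}{\la\lambda-\mu_k\ra^{A}}\le C\lambda^{\nu-1}\sup_\tau\la\tau\ra^N|\psi(\tau)| .
\end{equation}
Since $m$ is temperate, \eqref{apriori} and \eqref{swap} imply
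\begin{equation}\label{est0}
|R_\psi(\lambda)|\le C\lambda^\nu\sum_{l\le N}\int|\hat\psi^{(l)}|\,ds,\qquad\psi\in\scal(\R).
\end{equation}

For $\psi\in\acal$, insert Theorem \ref{indiv} with $J=1$ into \eqref{swap}, and sum by parts using \eqref{weyl}. The main term is $\nu^{-1}(2\pi)^{-d}\lambda^\nu\int a_0(\psi)\,dz=m(\psi)\lambda^\nu$. As $\nu>1$, we obtain
\begin{equation}\label{est1}
|R_\psi(\lambda)|\le C\lambda^{\nu-1}\|\psi\|_N,\qquad\psi\in\acal .
\end{equation}

We may take the same $N$ in \eqref{est0} and \eqref{est1}. Let $s_0=N^{-1}\log\lambda$. Choose $\theta$ equal to $1$ for $|s|\le s_0$ and to $0$ for $|s|\ge s_0+1$, with derivatives bounded independently of $\lambda$. Apply \eqref{est1} to the part $\theta\hat\psi$ and \eqref{est0} to the part $(1-\theta)\hat\psi$. This gives \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is immediate. For (ii), split the integral in \eqref{mainest} at $|s|=(2N)^{-1}\log\lambda$.

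For (iii), take a band-limited $\rho\ge0$, positive on $[0,1]$, with $\int\rho=1$ and $\supp\hat\rho\subset[-1,1]$. For a suitable rapidly decreasing sequence $c_l\ge0$, the band-limited function $\rho_1=\sum_{l\in\Z}c_l\,\rho(\cdot-l)$ satisfies $\rho_1(y)\ge\int_{|x|\ge|y|}\rho(x)\,dx$. Put $t=(2N+2)^{-1}\log\lambda$ and
\[
\psi=\mathbf 1_I*t\rho(t\,\cdot),\qquad\psi_1(\tau)=\sum_{i=1,2}\rho_1\big(t(\tau-\tau_i)\big).
\]
Then $|\mathbf 1_I-\psi|\le\psi_1$, and $\|\psi\|_N+\|\psi_1\|_N\le Ce^{(N+1)t}=C\lambda^{1/2}$. By positivity and \eqref{est1},
\[
|R_I(\lambda)|\le2m(\psi_1)\lambda^\nu+C\lambda^{\nu-1/2},
\]
which implies (iii). The last assertions follow by dominated convergence, and by direct integration near the endpoints.
\end{proof}

\section{Long time singularities and the proof of Theorem \ref{two}}

\subsection{The trace formula on $H$}

The following is known. Part (a) is the singularity at $t=0$ of \cite{DG} and \cite[Section 29.1]{Ho}. Part (b) is Safarov's form of the trace formula, which needs no clean intersection hypothesis; see \cite{Sa} and \cite[Chapter 4]{SV}.

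\begin{proposition}\label{trace}
Let $A_t$ be a smooth family of classical pseudo-differential operators of order $q$ on $H$, with principal symbols $\alpha_t$ on $S^*H$. For band-limited $\rho$ put
\[
\Lambda(\lambda)=\int\hat\rho(t)e^{-it\lambda}\operatorname{Tr}\big(e^{itP_H}A_t\big)\,dt .
\]
\begin{enumerate}
\item[(a)] If $\supp\hat\rho$ is close enough to $0$, then $\Lambda(\lambda)$ has a complete expansion in the powers $\lambda^{q+d-1-i}$, $i=0,1,\dots$
\item[(b)] In general, $(2\pi)^{d-1}\lambda^{1-d-q}\Lambda(\lambda)$ equals
\[
\hat\rho(0)\int_{S^*H}\alpha_0\,dz+\int_\Pi\sum_{l\ne0}\hat\rho(lT_z)\,e^{-il(T_z\lambda-\pi\sigma_z/2)}\,\alpha_{lT_z}(z)\,dz+o(1).
\]
\end{enumerate}
\end{proposition}

We recall the argument for (b), which shows that the dependence of $A_t$ on $t$ is harmless. Only neighbourhoods of the pairs $(t,z)$ with $G^tz=z$ contribute. There one represents $e^{itP_H}A_t$ with a phase $S(t,x,\xi)-y\cdot\xi$. Stationary phase in $(t,|\xi|)$ leaves the main term $\lambda^{q+d-1}\int e^{-i\lambda\theta(z)}c(z)\,dz$, where $t=\theta(z)$ solves $S=x\cdot\xi$. Moreover $d\theta(z)=0$ exactly when $G^{\theta(z)}z=z$. The set where $d\theta\ne0$ contributes $o(1)$ to the integral, by the Riemann-Lebesgue lemma. At almost every critical point $d\theta$ vanishes to infinite order, so $dG^{\theta(z)}=\mathrm{Id}$ there. At such a point, $c(z)$ is $(2\pi)^{1-d}\hat\rho(\theta)\alpha_\theta(z)$ times the Maslov factor, and $\sigma_z$ is constant along the orbit.

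\subsection{The smoothed sums}

Write $(\rho\star f)(\lambda)=\int\rho(\lambda'-\lambda)f(\lambda')\,d\lambda'$, and likewise for measures. Let $\psi_t=e^{it\tau}\psi$, a smooth curve in $\acal$. For band-limited $\rho$,
\[
\rho\star dN_\psi(\lambda)=\sum_kS_k\big(\psi\,\rho(\cdot+\mu_k-\lambda)\big),\qquad\psi\,\rho(\cdot+y)=\int\hat\rho(t)e^{ity}\psi_t\,dt .
\]
The last integral is $O(\la y\ra^{-\infty})$ in $\acal$. So Theorem \ref{indiv} with $J=2$ gives
\[
\rho\star dN_\psi(\lambda)=\Lambda(\lambda)+O(\lambda^{\nu-3}),\qquad A_t=\sum_{i=0,1}\Op(a_i(\psi_t))\,P_H^{r/2-i},
\]
where the powers of $P_H$ are taken to be zero on its kernel.

Fix $\rho_0$ with $\int\rho_0=1$, such that $\hat\rho_0$ has small support and is constant near $0$. Proposition \ref{trace} gives an expansion
\begin{equation}\label{m1}
\rho_0\star dN_\psi=\nu\,m(\psi)\lambda^{\nu-1}+(\nu-1)\,m_1(\psi)\lambda^{\nu-2}+O(\lambda^{\nu-3}),
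\end{equation}
which we take as the definition of $m_1(\psi)$. The first moment of $\rho_0$ vanishes and $\nu>1$, so integration in $\lambda$ yields
\begin{equation}\label{zero}
\rho_0\star R_\psi=m_1(\psi)\lambda^{\nu-1}+o(\lambda^{\nu-1}).
\end{equation}
Here $R_\psi$ is extended by zero to $\lambda<0$.

For general $\rho$ we use Proposition \ref{trace}(b). Since $dz$ is invariant, we may replace $\alpha_{lT_z}=a_0(\psi_{lT_z})$ by its average over the orbit of $z$. By \eqref{momega}, this average is $\int e^{ilT_z\tau}\psi\,dm_z$. The derivative of $\frac12-\{x\}$ is $\sum_{l\ne0}e^{-2\pi ilx}$. Comparing with \eqref{Q}, we find
\begin{equation}\label{nonzero}
\rho\star dR_\psi=\lambda^{\nu-1}\big(\rho\star dQ_\psi+o(1)\big).
\end{equation}

\subsection{The Tauberian argument}

Let $E(\lambda)=\lambda^{1-\nu}R_\psi(\lambda)-m_1(\psi)$ for $\lambda\ge2$, and $E=0$ otherwise. By Theorem \ref{main}, $E$ is bounded. Hence, for Schwartz $\rho$,
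\[
\rho\star R_\psi=\lambda^{\nu-1}\big(\rho\star(E+m_1(\psi))+o(1)\big).
\]
Every band-limited $\rho$ can be written as $c\rho_0+\rho_1'$, with $\rho_1$ band-limited. Also $\rho_0\star Q_\psi=0$, because the periods $T_z$ are bounded below. So \eqref{zero} and \eqref{nonzero} imply $\rho\star(E-Q_\psi)\to0$. Since $E-Q_\psi$ is bounded, this extends by density to all $\rho\in L^1$.

As $\psi\ge0$, there is $C$ such that $E+C\lambda$ and $Q_\psi+C\lambda$ are non-decreasing for $\lambda\ge2$. Therefore
\[
E(\lambda)\le\frac1\eps\int_\lambda^{\lambda+\eps}E+C\eps=\frac1\eps\int_\lambda^{\lambda+\eps}Q_\psi+C\eps+o(1)\le Q_\psi(\lambda+\eps)+2C\eps+o(1).
\]
The lower bound is symmetric. This proves \eqref{twoest}.

\subsection{Jumps}

If $z\in\Pi$ is not stable, then $m_z$ has no atoms, by Lemma \ref{atoms}. The inner integral in \eqref{Q} is then continuous and periodic in $\lambda$, hence uniformly continuous. It is also bounded independently of $z$. Under the hypothesis of (i), dominated convergence for the moduli of continuity shows that $Q_\psi$ is uniformly continuous. Part (i) now follows from \eqref{twoest}.

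If $G^s$ is periodic, then $T_z$ takes finitely many values, so $Q_\psi$ is periodic. Also $m=\nu^{-1}(2\pi)^{-d}\int m_z\,dz$. The measure $\nu\,m(\psi)\,d\lambda+dQ_\psi$ is the sum over $p\in\Z$ of the images of
\[
(2\pi)^{1-d}\,T_z^{-1}\psi(\tau)\,dm_z(\tau)\,dz\qquad\text{under}\qquad(z,\tau)\mapsto\tau+\frac{2\pi}{T_z}\Big(p+\frac{\sigma_z}4\Big).
\]
Only countably many translations occur. So $Q_\psi$ has a jump if and only if $\psi\,dm$ has an atom. If there is no jump, $Q_\psi$ is uniformly continuous and $\mathcal J(\psi)=0$. If there is a jump, it recurs periodically, and \eqref{twoest} bounds $\mathcal J(\psi)$ below by its size.

When $H$ is a closed geodesic, $S^*H$ consists of two orbits, which are stable or not together, and Lemma \ref{atoms}(ii) applies. This proves (ii). \qed

\section{Examples and the proof of Theorem \ref{sharp}}

\subsection{Flat tori}\label{FLAT}

Let $H=\T^d\times\{0\}\subset\T^n=\R^n/2\pi\Z^n$, with $d\ge2$, so that $\Pi$ has measure zero. Write $\xi=(\xi',\xi'')\in\R^d\times\R^r$. Then
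\[
\rho_0\star dN_\psi(\lambda)=(2\pi)^{-r}\sum_{\xi\in\Z^n}\rho_0(|\xi|-\lambda)\,\psi(|\xi|-|\xi'|).
\]
If $\hat\psi$ has small support, Poisson summation replaces the sum by the integral, up to $O(\lambda^{-\infty})$. In the variables $\varrho=|\xi|$ and $\tau=|\xi|-|\xi'|\ge0$, Lebesgue measure has density proportional to
\[
\varrho\,(\varrho-\tau)^{d-1}(2\varrho\tau-\tau^2)^{r/2-1}=\varrho^{\nu-1}(2\tau)^{r/2-1}\Big(1-\frac{n+3d-6}4\,\frac\tau\varrho+\cdots\Big).
\]
By \eqref{m1}, $m_1(\psi)$ is a negative multiple of $\int_0^\infty\psi(\tau)\tau^{r/2}d\tau$. It is non-zero when $0\le\psi\not\equiv0$. So Corollary \ref{cor}(i) is sharp even for aperiodic flows.

\subsection{Tori of revolution}

The remaining examples are metrics $f(y)(dx^2+dy^2)$ on $\T^2$, with $f(0)=1$ and $f'(0)=0$. The curve $H=\{y=0\}$ is a geodesic, along which $K=-f''(0)/2$. Its eigenfunctions are $e_k=(2\pi)^{-1/2}e^{ikx}$, with frequencies $|k|$, $k\in\Z$. Those of $M$ are $e_k(x)u_{kl}(y)$, $l\ge0$, where
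\[
-u_{kl}''+k^2u_{kl}=\lambda_{kl}^2\,f\,u_{kl},\qquad\int f\,u_{kl}^2\,dy=1 .
\]
The only non-zero Fourier coefficient of $e_ku_{kl}$ on $H$ is $u_{kl}(0)$.

\subsection{Proof of Theorem \ref{sharp}(a)}

Take $f=1+q$, where $q$ is smooth, even and $2\pi$-periodic, equals $y^2$ near $0$, is positive on $(0,\pi]$, and satisfies
\[
\int_0^\pi\sqrt q\,dy=\frac\pi8 .
\]
Then $Y_1=\sinh s$. So $\kappa_z$ is the sum of a compactly supported distribution and an integrable function, and $m$ has a continuous density.

Let $v$ solve $v''+k^2qv=0$ on $[0,\pi]$, with $v(0)=1$ and $v'(0)=0$. Near $0$ it equals $c\sqrt t\,J_{-1/4}(t^2/2)$, where $t=k^{1/2}y$. Use the Bessel asymptotics at a small fixed $y_0>0$, and the WKB approximation on $[y_0,\pi]$. With $\vartheta(y)=k\int_0^y\sqrt q-\pi/8$, we get on $[y_0,\pi]$
\[
v=c'k^{-1/4}q^{-1/4}\big(\cos\vartheta+O(k^{-1})\big),\qquad v'=-c'k^{3/4}q^{1/4}\big(\sin\vartheta+O(k^{-1})\big).
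\]
Also $|v|\le C(1+k^{1/2}y)^{-1/2}$ on $[0,\pi]$.

Now let $k\equiv1\pmod 8$ be large. Then $\vartheta(\pi)\in\pi\Z$, so $v'(\pi)=O(k^{-1/4})$. Fix $\zeta\in C_0^\infty(\R)$ with $\zeta(0)=0$ and $\zeta'(0)=1$. Subtract $v'(\pi)k^{-1}\zeta(k(y-\pi))$ from $v$, and extend evenly. We obtain a $C^2$ function $\tilde v$ on the circle with
\[
\tilde v(0)=1,\qquad\|\tilde v\|^2\le Ck^{-1/2}\log k,\qquad\big\|\big(f^{-1}(-\partial_y^2+k^2)-k^2\big)\tilde v\big\|\le Ck^{1/4},
\]
the norms being those of $L^2(f\,dy)$.

Let $v^\perp$ be the projection of $\tilde v$ to the modes with $|\lambda_{kl}-k|>k^{-1/8}$. By the spectral theorem, $\|v^\perp\|\le Ck^{-5/8}$ and $\|\partial_yv^\perp\|\le Ck^{3/8}$. Hence $|v^\perp(0)|^2\le Ck^{-1/4}$. Applying Cauchy-Schwarz to the eigenfunction expansion of $(\tilde v-v^\perp)(0)$ gives
\[
\sum_{l:\ |\lambda_{kl}-k|\le k^{-1/8}}|u_{kl}(0)|^2\ge\frac{c\,k^{1/2}}{\log k}.
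\]
Sum over $k\equiv1\pmod8$ in $[\lambda/2,\lambda-1]$. With $\eps=(\log\lambda)^{-2}$ and $\lambda$ large, we find
\[
N_{[-\eps,\eps]}(\lambda)\ge\frac{c\,\lambda^{3/2}}{\log\lambda},\qquad\text{whereas}\qquad m([-2\eps,2\eps])=O\big((\log\lambda)^{-2}\big).
\]
This proves the claim about intervals.

Suppose that $R_\psi(\lambda)=O(\eta(\lambda)\lambda^{3/2})$ for every smooth $\psi$ supported in $[-1,1]$. By the uniform boundedness principle, there are $C,N$ with $|R_\psi(\lambda)|\le C\|\psi\|_{C^N}\eta(\lambda)\lambda^{3/2}$ for all such $\psi$ and all integers $\lambda\ge2$. Choose $\mathbf 1_{[-\eps,\eps]}\le\psi\le\mathbf 1_{[-2\eps,2\eps]}$ with $\|\psi\|_{C^N}\le C\eps^{-N}$. Then $\eta(\lambda)\ge c(\log\lambda)^{-2N-1}$ for large integers $\lambda$, a contradiction. \qed

\subsection{Proof of Theorem \ref{sharp}(b)}

We perturb an exactly solvable model that comes from the Morse potential. Let $\mathcal X$ be the set of smooth periodic $f$ that agree to infinite order at $y=0$ with
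\[
f_0(y)=1-(1-e^{-y})^2
\]
and satisfy $0<f<1$ elsewhere on the circle. It is a non-empty open subset of a closed affine subspace of $C^\infty$, hence a Baire space.

For $f\in\mathcal X$ we have $\lambda_{kl}\ge|k|$, and $1/f=1+y^2+\cdots$ has a unique, non-degenerate minimum. The harmonic approximation for a single well \cite{Si} gives, as $k\to+\infty$,
\begin{equation}\label{harm}
\lambda_{kl}-k\to l+\tfrac12,\qquad k^{-1/4}u_{k0}(k^{-1/2}w)\to\pi^{-1/4}e^{-w^2/2}\quad\text{locally uniformly}.
\end{equation}
The function $u=\exp\big(-(k+\frac12)(e^{-y}-1)-ky\big)$ solves $-u''+k^2u=(k+\frac12)^2f_0u$ exactly. Near $0$ it is $O(e^{-cky^2})$. After a cutoff it is thus a quasimode for $f$ with error $O(k^{-\infty})$. Together with \eqref{harm}, this shows that
\[
\epsilon_k(f):=\lambda_{k0}-k-\tfrac12=O(k^{-\infty}).
\]

We claim that the set of $f$ with $\epsilon_k(f)>0$ for all large $k$ is dense in $\mathcal X$, and likewise for the opposite sign. Fix $f$. Since $\epsilon_k(f)$ decreases rapidly, a sum of dyadic bumps gives a smooth $\zeta\ge0$, flat at $0$, such that for large $k$
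\[
\zeta_k:=\min\{\zeta(y):k^{-1/2}\le y\le2k^{-1/2}\}>|\epsilon_k(f)| .
\]
Let $f_1,f_2\in\mathcal X$ with $f_2-f_1=t\zeta$, $t>0$. Test the Rayleigh quotient for $f_2$ on the ground state $u_{k0}$ for $f_1$. This gives
\[
\lambda_{k0}(f_2)^2\le\lambda_{k0}(f_1)^2\Big(1+t\int\zeta\,u_{k0}^2\,dy\Big)^{-1}.
\]
By \eqref{harm}, $\epsilon_k(f_1)-\epsilon_k(f_2)\ge c\,t\,k\,\zeta_k$, which exceeds $|\epsilon_k(f)|$ for large $k$. Apply this to the pairs $(f-t\zeta,f)$ and $(f,f+t\zeta)$, with $t$ small. We get $\pm\epsilon_k(f\mp t\zeta)>0$ for all large $k$, which proves the claim.

Each $\epsilon_k$ is continuous on $\mathcal X$. So the sets
\[
\mathcal U_i^\pm=\{f:\ \text{for some integer }k_0\ge i,\ \pm\epsilon_k(f)>0\text{ for all }k\in[k_0,k_0^2]\}
\]
are open and dense. Take $f$ in the intersection of all of them.

By \eqref{harm}, for large $|k|$ only the mode $l=0$ can lie in the window $[-\frac12,\frac12]$. It does so exactly when $\epsilon_{|k|}(f)\le0$, and its weight is asymptotic to $(|k|/\pi)^{1/2}$. Thus
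\[
N_{[-1/2,1/2]}(\lambda)=2\sum_{1\le k\le\lambda,\ \epsilon_k(f)\le0}(k/\pi)^{1/2}+o(\lambda^{3/2}).
\]
At $\lambda=k_0^2$, the terms with $k<k_0$ are negligible. So $\lambda^{-3/2}N_{[-1/2,1/2]}(\lambda)$ tends to $0$ along one sequence, and to its largest possible limit $4/(3\sqrt\pi)$ along another. \qed

\end{document}
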